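\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\da}{{\downarrow}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lod}{\mathrm{Lod}_{\infty}}
\newcommand{\Li}{\mathrm{L}_{\infty}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title{Path Space Approach to the Loday Infinity Category,\\
Lie and van Est Theorems for Loday Algebras}
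\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We call path group a Lie group law on the space of based paths of a finite-dimensional manifold that commutes with reparametrizations. We prove that differentiation is an equivalence from the category of path groups to the category of finite-dimensional real Loday (Leibniz) algebras, and that it extends the Lie correspondence for simply connected Lie groups. This is a global and functorial solution of Loday's coquecigrue problem, with path groups as coquecigrues. A van Est theorem identifies, in all degrees and for every finite-dimensional bimodule, Loday cohomology with the invariant smooth cohomology of the path group. The same principle describes the $\Lod$ category: it is isomorphic to the category of substitution invariant $\Li$ structures on arc spaces, and the stem bracket is the invariant part of the Nijenhuis-Richardson bracket. Thus $\Lod$ morphisms are exactly the natural rules for transferring formal deformations in one parameter, whereas two parameters already force $\Li$ morphisms. The difference is real: the Milnor and Tjurina algebras of a singularity come from isomorphic $\Lod$ algebras. In characteristic $0$, this answers negatively the local isomorphism problem of de Fernex, Ein, and Ishii, contrary to a statement in the literature.
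\end{abstract}

\section{Introduction}

Lie structures owe much of their importance to two dictionaries. A Lie algebra is the tangent algebra of a group, and van Est's theorem \cite{vE} links the cohomologies of the two objects. A Lie infinity algebra is a deformation problem, and its morphisms are the natural ways of transferring solutions of the Maurer-Cartan equation \cite{K,Hin}. Loday algebras \cite{Lo1} and the Loday infinity algebras of Ammar and Poncin \cite{AP} share the algebraic features of these theories: they have a cohomology \cite{LP}, a controlling graded Lie bracket (the stem bracket), and minimal models. It is much less clear what they are the algebras of. Loday asked for group-like objects, which he named coquecigrues, that would have Loday algebras as tangent algebras, would include Lie groups, and would account for Loday cohomology.\medskip

Two main routes toward such objects have been explored:\medskip

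- The rack technique keeps the conjugation of a group and forgets the product. Kinyon \cite{Kin} showed that the tangent space of a Lie rack is a Loday algebra. Covez \cite{Cov} integrated Loday algebras to local racks, and Bordemann and Wagemann \cite{BW} gave a global integration, which is not functorial. Mostovoy's formal integration \cite{Mos} attaches to a Lie algebra its group together with the adjoint representation. The functorial problem is recorded as open in \cite{LaPa}.

- The path technique comes from the proof of Lie's third theorem by Duistermaat and Kolk \cite{DK}, who put a group law on the paths of a Lie algebra and divide by a normal subgroup. Kinyon and Weinstein \cite[Section 8]{KW} proposed to apply it to Loday algebras, and observed that the passage to the quotient breaks down.\medskip

In the present work we keep the paths, take no quotient, and remember the action of reparametrizations. No information is then lost and none is added: \emph{Loday theory is the reparametrization invariant Lie theory of based paths}. This holds for algebras, morphisms, groups, cohomology, and homotopy structures, and the Lie case is always the case in which the operations are performed pointwise. The product of our coquecigrues is thus defined on the paths of a finite-dimensional manifold and not on its points. We do not address the question of a functorial integration by finite-dimensional racks.\medskip

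The text has the following structure.\medskip

Section 2 contains the invariant theory that we need: invariant multilinear operations are iterated integrals. A theorem of this kind, for algebraic functionals, was recently obtained by Chaput, Dos Santos Ferreira, and F\'eray \cite{CDF}, and the underlying dimension count belongs to the circle of ideas of Feigin and Fuks \cite{FF}. We claim no priority here, but give a short proof of the formal and $C^1$ versions that are used later.\medskip

In Section 3, we prove that the $\Lod$ category is isomorphic to the category of invariant $\Li$ structures on arc spaces (Theorem \ref{ThArc}), and that with two or more parameters one finds the $\Li$ category (Theorem \ref{ThTwo}). The passage from a $\Lod$ algebra to an $\Li$ algebra is an instance of the known tensor product with an algebra over the dual operad \cite{GK,Lo2,RN}, see also \cite{KPQ}. What is new is that every invariant structure and every invariant morphism arises in this way, from a unique source.\medskip

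In Section 4, we deduce that $\Lod$ morphisms are the transfer rules for one-parameter formal deformations. We then show that $\Lod$ isomorphic $\Li$ algebras can have different moduli spaces (Theorem \ref{ThMil}), and obtain a counterexample to the local isomorphism problem of \cite{dFEI}.\medskip

Section 5 is devoted to Lie's three theorems for Loday algebras (Theorem \ref{ThLie}). The group law in the third one is that of \cite{DK,KW}; related current groups appear in \cite{AS}. The intrinsic definition of path groups and the first two theorems, which turn the construction into an equivalence of categories, are new to our knowledge.\medskip

Finally, in Section 6, we prove the van Est theorem for Loday cohomology (Theorem \ref{ThVE}).

\section{Invariant operations on arcs and paths}

Vector spaces are taken over a field $\K$ of characteristic $0$, and over $\R$ whenever paths are involved.\medskip

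For a vector space $W$, let $\A_dW$ be the space of formal series without constant term in $\nu_1,\ldots,\nu_d$, with coefficients in $W$. We write $\A W=\nu W[[\nu]]$ for $d=1$, and refer to its elements as \emph{arcs}. A \emph{substitution} is a map $X\mapsto X\circ\varphi$, with $\varphi\in(\A_d\K)^d$ not necessarily invertible.

For a finite-dimensional real space $W$, let $P(W)$ be the Banach space of $C^1$ paths $x:[0,1]\to W$ with $x(0)=0$. A \emph{reparametrization} is a map $R_\varphi:x\mapsto x\circ\varphi$, where $\varphi:[0,1]\to[0,1]$ is any smooth map with $\varphi(0)=0$.

\begin{defi}
A multilinear map between spaces $\A_dW$ is \emph{invariant}, if it commutes with substitutions and if, for each $q$, its terms of order $\le q$ depend only on the terms of order $\le q$ of its arguments. A multilinear map between spaces $P(W)$ is \emph{invariant}, if it is continuous and commutes with reparametrizations.
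\end{defi}

The basic examples are Chen's iterated integrals \cite{Chen}. For scalar arcs or paths, set
\[
I(f_1)=f_1,\qquad I(f_1,\ldots,f_p)=\int_0 I(f_1,\ldots,f_{p-1})\,df_p,
\]
and $I_\sigma(f)=I(f_{\sigma(1)},\ldots,f_{\sigma(p)})$, for $\sigma\in S_p$. The value of $I_\sigma(f)$ at $t$ is the integral of $f_1'(z_1)\cdots f_p'(z_p)$ over the simplex $0<z_{\sigma(1)}<\ldots<z_{\sigma(p)}<t$. Hence
\begin{equation}\label{Shuffle}
\sum_\sigma I_\sigma(f)=f_1\cdots f_p .
\end{equation}
If $\xi$ is a polynomial with $\xi(0)=0$, an integration by parts and an induction on $p$ give
\begin{equation}\label{Equiv}
\sum_i I(f_1,\ldots,\xi f_i',\ldots,f_p)=\xi\, I(f_1,\ldots,f_p)' .
\end{equation}

We identify $(z\K[z])^{\ot p}$ with $\K[z_1,\ldots,z_p]$ by $f_1\ot\ldots\ot f_p\mapsto\prod_if_i'(z_i)$. The vector field $z^{k+1}\p_z$ then acts by the operator of degree $k$
\[
L_k\,\omega=\sum_i\p_{z_i}(z_i^{k+1}\omega).
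\]
We will use the following fact twice: for any $m\ge0$, the $p!$ integrals over the simplices $0<z_{\sigma(1)}<\ldots<z_{\sigma(p)}<1$ are linearly independent on the polynomials divisible by $(z_1\cdots z_p)^m$. Indeed, they take rational values on monomials, and they are independent over $\R$ because the simplices are disjoint and polynomials are dense among continuous functions.

\begin{lem}\label{LemCount}
For $p\ge0$ and $r\ge1$, the graded space
\[
C(p,r)=\K[z_1,\ldots,z_p]\Big/\sum_{k\ge r}\operatorname{im}L_k
\]
has dimension $(r)_p:=r(r+1)\cdots(r+p-1)$.
\end{lem}

\begin{proof}
The claim is clear for $p=0$. Assume it for at most $p$ variables and all $r$, and consider $M=\K[t,z_1,\ldots,z_p]$. Let $L_k^t$ be the term of $L_k$ that involves $\p_t$. The operators
\begin{equation}\label{Nk}
N_k\,\omega:=L_{k+1}\omega-L_k(t\omega)=\sum_i\p_{z_i}\big(z_i^{k+1}(z_i-t)\,\omega\big)
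\end{equation}
are homogeneous and $\K[t]$-linear. The graded $\K[t]$-module $E=M/\sum_{k\ge r}N_kM$ satisfies $E/tE=C(p,r+1)$. It is therefore generated by $N:=(r+1)_p$ elements.

For each subset $J\subset\{1,\ldots,p\}$ and each ordering $(i_1,\ldots,i_j)$ of $J$, integrate $\omega\in M$ over $0<z_{i_1}<\ldots<z_{i_j}<t$, and take the class of the result in $\K[t]\ot C(p-j,r)$ with respect to the remaining variables $z_i$. Together, these operations form a $\K[t]$-linear map
\[
\Psi:M\to\K[t]\ot D,\qquad D=\bigoplus_JD_J,\qquad D_J=C(p-|J|,r)^{\oplus|J|!}.
\]
By Vandermonde's identity, $\dim D=\sum_j\binom pj(1)_j(r)_{p-j}=N$. The integration sends $f'(t)\prod_l f_l'(z_{i_l})$ to $I(f_1,\ldots,f_j,f)'(t)$, and $L_k$ acts by zero on $C(p-j,r)$ for $k\ge r$. Equation (\ref{Equiv}) thus yields
\begin{equation}\label{PsiL}
\Psi L_k=L^t_k\,\Psi,\qquad k\ge r.
\end{equation}
It follows that $\Psi N_k=0$ for $k\ge r$, so that $\Psi$ is defined on $E$.

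We claim that $\Psi|_{t=1}:M\to D$ is onto. Choose $m$ such that the spaces $C(p-j,r)$ vanish in degrees $\ge m$. Let $\omega=\alpha\beta\prod_{i\in J}z_i^m$, where $\alpha$ (resp. $\beta$) depends only on the $z_i$ with $i\in J$ (resp. $i\notin J$). The component of $\omega$ in $D_{J'}$ vanishes unless $J'\supset J$. By the independence of the simplex integrals, the components in $D_J$ of such elements span $D_J$. A descending induction on $|J|$ proves the claim.

The images of the $N$ generators of $E$ are hence independent over $\K[t]$. Thus $E$ is free of rank $N$, and $\Psi$ is injective on $E$. Since $L_r^t$ is injective on $\K[t]$, Equation (\ref{PsiL}) shows that $L_r$ induces an injective operator of degree $r$ on $E$. The homogeneous components of $E$ have dimension $N$ in large degrees, so the cokernel of this operator has dimension $rN=(r)_{p+1}$. Finally, Equation (\ref{Nk}) gives $\sum_{k\ge r}L_kM=L_rM+\sum_{k\ge r}N_kM$, so that this cokernel is $C(p+1,r)$.
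\end{proof}

\begin{lem}\label{LemFunc}
Let $\ell$ be a $p$-linear map on $z\K[z]$ with values in a vector space $U$. Assume that $\sum_i\ell(f_1,\ldots,\xi f_i',\ldots,f_p)=0$ for all polynomials $\xi$ with $\xi(0)=\xi(1)=0$. Then $\ell(f)=\sum_\sigma u_\sigma\,I_\sigma(f)(1)$, for unique $u_\sigma\in U$.
\end{lem}

\begin{proof}
The assumption means that $\ell$ vanishes on $H=\sum_{k\ge1}\operatorname{im}(L_k-L_0)$. Modulo $H$, any homogeneous element of $\sum_{k\ge1}\operatorname{im}L_k$ is congruent to a polynomial of lower degree. Hence $H$ has codimension at most $\dim C(p,1)=p!$. The $p!$ independent functionals $I_\sigma(-)(1)$ vanish on $H$ by Equation (\ref{Equiv}), so they are coordinates on the quotient by $H$.
\end{proof}

\begin{prop}\label{PropInv}
The invariant $p$-linear maps $\A W_1\times\ldots\times\A W_p\to\A W'$ $($resp. $P(W_1)\times\ldots\times P(W_p)\to P(W'))$ are exactly the maps determined by
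\begin{equation}\label{InvForm}
T(w_1f_1,\ldots,w_pf_p)=\sum_\sigma A_\sigma(w_1,\ldots,w_p)\,I_\sigma(f_1,\ldots,f_p),
\end{equation}
where the $A_\sigma:W_1\times\ldots\times W_p\to W'$ are multilinear. The $A_\sigma$ are unique.
\end{prop}

\begin{proof}
Formula (\ref{InvForm}) defines invariant maps, by change of variables. Conversely, let $T$ be invariant. It is determined by its values on the $w_if_i$ with $f_i$ polynomial. We fix the $w_i$ and drop them from the notation.

In the case of arcs, the substitution $\nu\mapsto2\nu$ shows that $T(\nu^{a_1},\ldots,\nu^{a_p})$ belongs to $W'\nu^{a_1+\ldots+a_p}$. Thus $T$ maps polynomials to polynomials and is determined by $\ell(f)=T(f)(1)$. If $\xi(0)=\xi(1)=0$, the substitutions $\varphi_s=\nu+s\xi$, $s\in\K$, fix $1$, so that $\ell(f\circ\varphi_s)=\ell(f)$. The coefficient of $s$ in this identity is the assumption of Lemma \ref{LemFunc}.

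In the case of paths, set again $\ell(f)=T(f)(1)$. The flow of $\xi\p_z$ preserves $[0,1]$ and fixes its endpoints, and differentiation along this flow gives the assumption of Lemma \ref{LemFunc}. The reparametrization $s\mapsto ts$ gives $T(f)(t)=\ell(f(t\,\cdot))$.

In both cases we obtain (\ref{InvForm}). The $A_\sigma$ are multilinear in the $w_i$ because they are unique.
\end{proof}

With more parameters, only the product survives.

\begin{prop}\label{PropTwo}
If $d\ge2$, any invariant $p$-linear map between spaces $\A_dW$ is \emph{pointwise}, i.e. of the form $T(w_1f_1,\ldots,w_pf_p)=A(w_1,\ldots,w_p)f_1\cdots f_p$.
\end{prop}

\begin{proof}
Drop the $w_i$ again. As above, $T$ maps polynomials to polynomials. Let $x_i\in\nu_1\K[\nu_1]$. Write $x_i=x_i(1)\nu_1+\nu_1(1-\nu_1)y_i(\nu_1)$ and set $g_i=x_i(1)\nu_1+\nu_2y_i(\nu_1)$. The substitutions
\[
\gamma_0=(\nu_1,0,\ldots,0),\qquad\gamma_1=(\nu_1,\nu_1(1-\nu_1),0,\ldots,0)
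\]
transform $g_i$ into $x_i(1)\nu_1$ and $x_i$ respectively, and they take the same value at $\nu_1=1$. Evaluating $T(g)\circ\gamma_0$ and $T(g)\circ\gamma_1$ there, we find $T(x)(1)=A\prod_ix_i(1)$, where $A=T(\nu_1,\ldots,\nu_1)(1)$. For arbitrary polynomials $f_i$ and $a\in\K^d$, the substitution $a\nu_1$ now gives $T(f)(a)=A\prod_if_i(a)$.
\end{proof}

\section{Loday infinity structures on arc spaces}

In this section, spaces are $\Z^n$-graded, the Koszul sign of two degrees $a,b$ is $(-1)^{\sum a_ib_i}$, and $\A_d$ is applied degree by degree. The desuspension $\da$ lowers degrees by $e_1=(1,0,\ldots,0)$.\medskip

We first recall the definitions of \cite{AP}. Let $T(W)=\bigoplus_{p\ge1}W^{\ot p}$, let $\pr$ be the projection onto $W$, and let $\boxtimes$ be the outer tensor product. Denote by $\delta$ the unshuffle coproduct of the algebra $\K\oplus T(W)$, i.e. the algebra morphism such that $\delta w=w\boxtimes1+1\boxtimes w$. The dual Leibniz coproduct of $T(W)$ is
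\begin{equation}\label{Cop}
\Delta(u\ot w)=(\delta u-1\boxtimes u)\,(1\boxtimes w),\qquad u\in\K\oplus T(W),\; w\in W.
\end{equation}
A coderivation $Q$ (resp. a cohomomorphism $\cF$) is freely determined by its corestriction maps $Q_p=\pr Q|_{W^{\ot p}}$ (resp. $\cF_p$). For instance,
\begin{equation}\label{Coder}
Q(w_1\ot\ldots\ot w_p)=\sum\pm\,w_I\ot Q_{|J|+1}(w_J\ot w_k)\ot w_{k+1}\ot\ldots\ot w_p,
\end{equation}
where the sum runs over $k$ and over the partitions $I\sqcup J=\{1,\ldots,k-1\}$, and $\pm$ is the Koszul sign. A \emph{$\Lod$ structure} on $V$ is a codifferential of degree $e_1$ of $T(\da V)$, and a \emph{$\Lod$ morphism} is a cohomomorphism that intertwines the codifferentials. It is an isomorphism if $\cF_1$ is bijective. The \emph{stem bracket} is the commutator of coderivations, read on multilinear maps of $V$.

If $T(W)$ is replaced by the reduced symmetric coalgebra $S(W)$, one obtains $\Li$ structures, $\Li$ morphisms, and the Nijenhuis-Richardson bracket. A coderivation or a cohomomorphism of coalgebras $S(\A_dW)$ is said to be \emph{invariant}, if its corestriction maps are invariant.\medskip

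Define $\cS:S(\A W)\to\A T(W)$ by
\[
\cS(X_1\cdots X_p)=\sum_{\sigma}\varepsilon(\sigma)\int_{0<z_1<\ldots<z_p<\nu}dX_{\sigma(1)}(z_1)\ot\ldots\ot dX_{\sigma(p)}(z_p),
\]
where $\varepsilon(\sigma)$ is the Koszul sign. For a homogeneous linear map $A:T(W)\to W'$, set $\widehat A=A\circ\cS$.

\begin{lem}\label{LemHat}
The map $A\mapsto\widehat A$ is a bijection from the homogeneous maps $W^{\ot p}\to W'$ onto the homogeneous, graded symmetric, invariant $p$-linear maps from $\A W$ to $\A W'$. If $A$ is graded symmetric, $\widehat A$ is its pointwise extension.
\end{lem}

\begin{proof}
By uniqueness of the $A_\sigma$, the map (\ref{InvForm}) is graded symmetric if and only if $A_\sigma(w_1,\ldots,w_p)=\varepsilon(\sigma)A_{\id}(w_{\sigma(1)},\ldots,w_{\sigma(p)})$, that is, if and only if it equals $\widehat{A_{\id}}$. The last claim is Equation (\ref{Shuffle}).
\end{proof}

Let $B$ be a finite-dimensional nilpotent graded commutative algebra, and extend all maps $B$-linearly. For $X\in B\ot\A W$ of degree $0$, set $E(X)=\sum_{p\ge1}X^p/p!$ and $\Sigma(X)=\cS E(X)$. Thus $\Sigma(X)$ is Chen's series of iterated integrals, i.e. the unique arc such that
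\[
\Sigma(X)'=(1+\Sigma(X))\ot X'.
\]
It is classical that the $E(X)$ are the degree $0$ elements $Y$ whose reduced coproduct is $Y\boxtimes Y$. The coproduct (\ref{Cop}) characterizes the $\Sigma(X)$ in a similar way.

\begin{lem}\label{LemSig}
An element $Y\in B\ot\A T(W)$ of degree $0$ satisfies $\Delta Y'=Y\boxtimes Y'$ if and only if $Y=\Sigma(\pr Y)$.
\end{lem}

\begin{proof}
Let $Y=\Sigma(X)$ and $Z=1+Y$. Both $\delta Z$ and $Z\boxtimes Z$ solve the equation $U'=U\,(X'\boxtimes1+1\boxtimes X')$ with $U(0)=1\boxtimes1$, so they are equal. Hence
\[
\Delta Y'=\Delta(Z\ot X')=(Z\boxtimes Z-1\boxtimes Z)(1\boxtimes X')=Y\boxtimes Y'.
\]
Conversely, $\Delta$ followed by $\id\boxtimes\pr$ and by concatenation is $\id-\pr$. The equation $\Delta Y'=Y\boxtimes Y'$ thus implies $Y'=(1+Y)\ot\pr Y'$.
\end{proof}

For a coderivation $Q$ (resp. a cohomomorphism $\cF$) of the coalgebras $T(W)$, let $\widetilde Q$ (resp. $\widetilde\cF$) be the coderivation (resp. cohomomorphism) of the coalgebras $S(\A W)$ with corestriction maps $\widehat{Q_p}$ (resp. $\widehat{\cF_p}$).

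\begin{theo}\label{ThArc}
\begin{enumerate}
\item The map $Q\mapsto\widetilde Q$ is an isomorphism of graded Lie algebras from the coderivations of $T(W)$ onto the invariant coderivations of $S(\A W)$. In other words, the stem bracket of $V$ is the Nijenhuis-Richardson bracket of $\A V$, restricted to invariant cochains.
\item The maps $Q\mapsto\widetilde Q$ and $\cF\mapsto\widetilde\cF$ define an isomorphism from the $\Lod$ category onto the category whose objects are the graded spaces $V$ endowed with an invariant $\Li$ structure on $\A V$, and whose morphisms are the invariant $\Li$ morphisms.
\item Under this isomorphism, the subcategory of $\Li$ algebras and morphisms corresponds to the pointwise structures and morphisms.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma \ref{LemHat}, both maps are bijections onto the invariant coderivations and cohomomorphisms. We show that
\begin{equation}\label{Inter}
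\cS\,\widetilde\cF=\cF\,\cS\qquad\text{and}\qquad\cS\,\widetilde Q=Q\,\cS .
\end{equation}
Let $X\in B\ot\A W$ have degree $0$, and set $Y=\pr\cF\,\Sigma(X)=\pr\widetilde\cF E(X)$. As $\widetilde\cF$ is a cohomomorphism, $\widetilde\cF E(X)=E(Y)$. As $\cF$ is a cohomomorphism, Lemma \ref{LemSig} gives $\cF\,\Sigma(X)=\Sigma(Y)$. Hence $\cS\widetilde\cF$ and $\cF\cS$ agree on $E(X)$. Now let $B$ be generated by elements $b_1,\ldots,b_p$ subject only to $b_i^2=0$, and let $X=\sum b_iX_i$, with $\deg b_i=-\deg X_i$. The coefficient of $b_1\cdots b_p$ in $E(X)$ is $\pm X_1\cdots X_p$, which proves the first identity. For the second, adjoin a scalar $\epsilon$ of degree $-\deg Q$ with $\epsilon^2=0$, and apply the same argument to the cohomomorphisms $\id+\epsilon Q$ and $\id+\epsilon\widetilde Q$.

Let $\Phi$ and $\Phi'$ be coderivations or cohomomorphisms that can be composed. Equation (\ref{Inter}) yields
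\[
\pr\widetilde{\Phi'}\,\widetilde\Phi=\pr\Phi'\,\cS\,\widetilde\Phi=\widehat{\pr\Phi'\Phi}.
\]
Coderivations and cohomomorphisms are determined by their corestrictions, so commutators and compositions are preserved. In particular, an odd $Q$ has square zero if and only if $\widetilde Q$ has. The maps $Q'\cF-\cF Q$ and $\widetilde{Q'}\widetilde\cF-\widetilde\cF\widetilde Q$ are coderivations along cohomomorphisms, hence vanish if and only if their corestrictions do. These corestrictions correspond under the injective map $A\mapsto\widehat A$. This proves 1 and 2.

The $\Li$ subcategory is given by the graded symmetric $Q_p$ and $\cF_p$, so that 3 follows from Lemma \ref{LemHat}.
\end{proof}

Part 1 also identifies the $2p$-ary Loday structures on $V$ of \cite{AP} with the invariant $2p$-ary Lie structures on $\A V$, and likewise for their cochain complexes.

\begin{theo}\label{ThTwo}
For $d\ge2$, the category of invariant $\Li$ structures on the spaces $\A_dV$ and of invariant $\Li$ morphisms is isomorphic to the $\Li$ category.
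\end{theo}

\begin{proof}
By Proposition \ref{PropTwo}, all corestriction maps are pointwise extensions of graded symmetric maps on $\da V$. Pointwise extension is injective and commutes with the composition of multilinear maps. It thus preserves and reflects the structure equations and the morphism equations.
\end{proof}

The inclusion of the $\Li$ category into the $\Lod$ category is therefore the restriction from surfaces to curves.

\section{Formal deformations in one parameter}

From now on $n=1$.

\subsection{Transfer rules}

Let $V$ be a $\Lod$ algebra and $B$ a finite-dimensional nilpotent differential graded commutative algebra. We denote by $\mathcal D^q_V(B)$ the set of Maurer-Cartan elements of the $\Li$ algebra $B\ot(\A V/\nu^q\A V)$. If $V$ is a differential graded Lie algebra, this is the usual set of deformations of order $q$ with coefficients in $B$:
\[
X=\sum_{i=1}^q\nu^iX_i,\quad X_i\in(B\ot V)^1,\qquad dX+\tfrac12[X,X]\equiv0\mod\nu^{q+1}.
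\]

\begin{defi}
A \emph{transfer rule} from $V$ to $V'$ is a family of maps $\mathcal D^q_V(B)\to\mathcal D^q_{V'}(B)$, which is natural in $B$ and commutes with truncations and substitutions.
\end{defi}

\begin{cor}\label{CorRule}
The transfer rules from $V$ to $V'$ are $1$-to-$1$ with the $\Lod$ morphisms from $V$ to $V'$. The rule associated with $\cF$ is
\[
X\mapsto\sum_{p\ge1}\int_{0<z_1<\ldots<z_p<\nu}\cF_p\big(dX(z_1)\ot\ldots\ot dX(z_p)\big).
\]
For $\Li$ algebras and deformations in $d\ge2$ parameters, the analogous rules are $1$-to-$1$ with the $\Li$ morphisms.
\end{cor}

\begin{proof}
For any $\Li$ algebra $L$, the Maurer-Cartan elements of $B\ot L$ are the morphisms of differential graded coalgebras $B^*\to S(\da L)$, see \cite{K,Hin}. The coalgebra $S(\da L)$ is the filtered union of its finite-dimensional differential graded subcoalgebras, and each of these is some $B^*$. By Yoneda's lemma, the maps between Maurer-Cartan sets that are natural in $B$ are the $\Li$ morphisms. A transfer rule is thus a family of $\Li$ morphisms between the truncations of $\A V$ and $\A V'$, compatible with truncations and substitutions. This is an invariant $\Li$ morphism, and Theorem \ref{ThArc} applies. For $d\ge2$, use Theorem \ref{ThTwo}.
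\end{proof}

\subsection{Milnor and Tjurina algebras}

Let $f\in\K[[x_1,\ldots,x_m]]$ have order at least $3$, and let $D^pf$ be its $p$-th derivative at $0$. Consider the graded space $W=\da V=W^0\oplus W^1$, where $W^0=\K^m$ and $W^1=(\K^m)^*\oplus\K$. For $w=w_1\ot\ldots\ot w_p$ with $w_i\in W^0$, set
\[
Q_p(w)=\big(D^{p+1}f(w,-),\,0\big),\qquad Q'_p(w)=\big(D^{p+1}f(w,-),\,D^pf(w)\big),
\]
and let both maps vanish if an argument lies in $W^1$. Since $W$ has no element of degree $\ge2$, these are two minimal $\Li$ structures on $V$.

\begin{theo}\label{ThMil}
The $\Li$ algebras $(V,Q)$ and $(V,Q')$ are $\Lod$ isomorphic. Their moduli spaces have as function rings the Milnor algebra $\K[[x]]/(\p f)$ and the Tjurina algebra $\K[[x]]/(\p f,f)$ respectively. If the first is finite-dimensional and $f\notin(\p f)$, they are not $\Li$ isomorphic.
\end{theo}

\begin{proof}
Let $\cF_1=\id$ and $\cF_p=0$ for $p\ge3$. Let $\cF_2$ be given on $W^1\ot W^0$ by
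\[
\cF_2((\alpha,c)\ot w)=(0,\alpha(w)),
\]
and let it vanish on the other homogeneous components. We check that $\pr\cF Q=\pr Q'\cF$. On tensors with a factor in $W^1$, both sides vanish for degree reasons. On $T(W^0)$, the map $\cF$ is the identity. For $w\in(W^0)^{\ot p}$, the only term of length $2$ in (\ref{Coder}) that does not lie in $W^0\ot W^1$ is $Q_{p-1}(w_1\ot\ldots\ot w_{p-1})\ot w_p$. Hence
\[
\pr\cF Q(w)=Q_p(w)+(0,D^pf(w))=Q'_p(w),
\]
and $\cF$ is a $\Lod$ isomorphism.

The function ring of the moduli space is the degree $0$ cohomology of the algebra dual to $\K\oplus S(W)$, which is invariant under $\Li$ isomorphisms. It is the quotient of $\K[[x]]$ by the components of $\sum_pQ_p(x^{\ot p})/p!=(df,0)$, resp. of $\sum_pQ'_p(x^{\ot p})/p!=(df,f)$. Under the last assumptions, the two rings have different dimensions.
\end{proof}

\begin{ex}\label{ExF}
Let $f=x^5+y^5+x^3y^3$. The initial forms $5x^4$ and $5y^4$ of the partial derivatives are a regular sequence, so the monomials $x^ay^b$, $a,b\le3$, are a basis of the Milnor algebra. Since $5f-xf_x-yf_y=-x^3y^3$, we have $f\notin(\p f)$. The two rings have dimensions $16$ and $15$.
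\end{ex}

On arcs, the isomorphism of Theorem \ref{ThMil} reads $(X,\alpha,c)\mapsto(X,\alpha,c+\int\alpha(dX))$. It expresses that $f$ vanishes along any arc along which $df$ vanishes. This has a consequence for jet schemes. The $q$-th \emph{local jet scheme} of a germ with local ring $R$ and residue field $\K$ represents the functor that sends a commutative $\K$-algebra $A$ to the set of morphisms $R\to A[\nu]/(\nu^{q+1})$ mapping the maximal ideal into $(\nu)$. The \emph{local isomorphism problem} of de Fernex, Ein, and Ishii \cite{dFEI} asks whether a morphism of germs that induces isomorphisms of all local jet schemes is an isomorphism.

\begin{cor}\label{CorJet}
In characteristic $0$, the local isomorphism problem has a negative answer, even for closed embeddings of Artinian germs in the plane.
\end{cor}

\begin{proof}
Take $f$ as in Example \ref{ExF}. The projection from the Milnor algebra onto the Tjurina algebra is not injective. Let $X\in(\nu A[\nu])^2$ satisfy $f_x(X)\equiv f_y(X)\equiv0$ modulo $\nu^{q+1}$. Then $\frac d{d\nu}f(X)\equiv0$ modulo $\nu^{q+1}$, and $f(X)$ has no constant term. Hence $f(X)\equiv0$ modulo $\nu^{q+1}$. The two germs thus have the same local jet schemes for all $q$, and so also the same local arc scheme.
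\end{proof}

\begin{rem}
Corollary \ref{CorJet} contradicts the main theorem of \cite{Mal}, as stated there. The comparison lemma in Section 4 of that paper uses a map from the universal arc ring of a quotient $R/I$ to the base change of that of $R$. The canonical map goes in the opposite direction. The positive results of \cite{dFEI} for varieties and for graded rings are not affected.
\end{rem}

\section{Lie theorems for Loday algebras}

In the last two sections, Loday algebras are real, finite-dimensional, and nongraded. Their bracket satisfies
\begin{equation}\label{Jac}
\{u,\{v,w\}\}=\{\{u,v\},w\}+\{v,\{u,w\}\},
\end{equation}
and we set $\ad v=\{v,-\}$. For a pointed finite-dimensional manifold $(M,e)$, let $P(M)$ be the Banach manifold of $C^1$ paths $[0,1]\to M$ that start at $e$. Its tangent space at the constant path is $P(T_eM)$. The maps $R_\varphi$ are smooth, and their derivatives at the constant path are the reparametrizations of $P(T_eM)$. The homotopy $(s,\gamma)\mapsto\gamma(s\,\cdot)$ shows that $P(M)$ is contractible.

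\begin{defi}
A \emph{path group} is a pointed manifold $(M,e)$ together with a Banach-Lie group structure on $P(M)$, for which all reparametrizations are homomorphisms. A \emph{morphism} of path groups is a smooth homomorphism that commutes with reparametrizations.
\end{defi}

The choice $\varphi=0$ shows that the unit is the constant path. The choice $\varphi(s)=ts$ shows that the value of a product at time $t$ depends only on the factors up to time $t$. A path group is thus a group law on $M$ that is allowed to have a memory. Every Lie group $G$ defines a path group $P(G)$, with the pointwise product.\medskip

For a $p$-linear map $A:V^{\times p}\to U$, set
\[
\widehat A(x_1,\ldots,x_p)(t)=\sum_\sigma\operatorname{sgn}(\sigma)\int_{0<z_1<\ldots<z_p<t}A\big(dx_{\sigma(1)}(z_1),\ldots,dx_{\sigma(p)}(z_p)\big).
\]
As in Lemma \ref{LemHat}, Proposition \ref{PropInv} shows that $A\mapsto\widehat A$ is a bijection onto the skew-symmetric invariant maps $P(V)^{\times p}\to P(U)$. Its inverse is obtained by letting the paths move one after the other. Choose smooth functions $s_1,\ldots,s_m$, such that $s_i$ passes from $0$ to $1$ on $[\frac{i-1}m,\frac im]$ and is constant before and after. Then
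\begin{equation}\label{Stair}
\widehat A(v_1s_{i_1},\ldots,v_ps_{i_p})=A(v_1,\ldots,v_p)\,s_{i_p},\qquad i_1<\ldots<i_p.
\end{equation}

\begin{theo}\label{ThLie}
\begin{enumerate}
\item Let $\cG$ be a path group on $(M,e)$ and let $V=T_eM$. There is a unique bilinear map $\{-,-\}$ on $V$, such that the Lie algebra $P(V)$ of $\cG$ has the bracket
\begin{equation}\label{Brac}
[x,y](t)=\int_0^t\{x,dy\}-\{y,dx\}.
\end{equation}
This map is a Loday structure.
\item The morphisms between two path groups are $1$-to-$1$ with the morphisms between their tangent Loday algebras.
\item Every Loday algebra is the tangent algebra of a path group.
\item The tangent algebra of $P(G)$ is the Lie algebra of $G$. A path group has a skew-symmetric tangent bracket if and only if it is isomorphic to some $P(G)$.
\end{enumerate}
Differentiation is thus an equivalence from the category of path groups to the category of Loday algebras. The functor $G\mapsto P(G)$ embeds the simply connected Lie groups as a full subcategory, on which this equivalence is the Lie correspondence.
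\end{theo}

\begin{proof}
1. The derivative of each $R_\varphi$ is a Lie algebra morphism. The bracket of $P(V)$ is therefore invariant and skew-symmetric, hence equal to $\widehat\pi$ for a unique bilinear map $\pi=\{-,-\}$. This is Equation (\ref{Brac}). By (\ref{Stair}),
\begin{equation}\label{StairBrac}
[us_i,vs_j]=\{u,v\}s_j,\qquad i<j.
\end{equation}
The Jacobi identity for $us_1$, $vs_2$, $ws_3$ is then Equation (\ref{Jac}), multiplied by $s_3$.\medskip

2. The derivative of a morphism $h:\cG\to\cG'$ is an invariant linear map $P(V)\to P(V')$. By Proposition \ref{PropInv}, it is the pointwise extension of a linear map $V\to V'$, which preserves the Loday brackets in view of (\ref{StairBrac}). It determines $h$, since $\cG$ is connected.

Conversely, a Loday morphism induces, by (\ref{Brac}), a continuous morphism of Lie algebras $P(V)\to P(V')$. As $\cG$ is simply connected, this is the derivative of a homomorphism $h$, see \cite[Chapter III, \S6]{Bou}. The homomorphisms $hR_\varphi$ and $R_\varphi h$ have the same derivative, hence are equal.\medskip

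3. For $x\in P(V)$, let $a_x:[0,1]\to\mathrm{GL}(V)$ solve $a_x'=(\ad x')\,a_x$, $a_x(0)=\id$. The Picard series shows that $a_x$ and $a_x^{-1}$ depend analytically on $x$. By (\ref{Jac}), each $\ad v$ is a derivation, so each $a_x(t)$ is an automorphism of $V$. Define a smooth product on $P(V)$ by
\begin{equation}\label{Law}
(x\cdot y)'=x'+a_x\,y'.
\end{equation}
Since $a_x(\ad y')=\ad(a_xy')\,a_x$, we have $(a_xa_y)'=\ad(x'+a_xy')\,a_xa_y$, so that $a_{x\cdot y}=a_xa_y$. Both $(x\cdot y)\cdot z$ and $x\cdot(y\cdot z)$ thus have the derivative $x'+a_xy'+a_xa_yz'$. The zero path is a unit, and the path with derivative $-a_x^{-1}x'$ is a right inverse of $x$. Hence $P(V)$ is a Banach-Lie group.

Uniqueness of solutions gives $a_{x\circ\varphi}=a_x\circ\varphi$, so each $R_\varphi$ is a homomorphism. Finally, $x\cdot y=x+y+\int\{x,dy\}$ up to terms of order $3$, so that the Lie bracket is (\ref{Brac}).\medskip

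4. The Lie algebra of $P(G)$ is $P(\mathfrak g)$ with the pointwise bracket. This is (\ref{Brac}) for the bracket of $\mathfrak g$, by the product rule. If the tangent algebra of $\cG$ is a Lie algebra, let $G$ be a Lie group that integrates it. Then $\cG\simeq P(G)$ by 2. The last assertion follows from 2 and from Lie's second theorem for $G$.
\end{proof}

\begin{rem}
Kinyon's rack $v\triangleright w=e^{\ad v}w$, see \cite{Kin}, sits inside the path group. Indeed, Equation (\ref{Law}) gives
\[
(vs_1)\cdot(ws_2)\cdot(vs_1)^{-1}=(e^{\ad v}w)\,s_2 .
\]
The two brackets $\{v,w\}$ and $-\{w,v\}$ are the same commutator of paths, computed when $v$ moves first and when $w$ moves first. The lack of skew-symmetry measures the dependence on this order.
\end{rem}

\section{Van Est theorem for Loday cohomology}

\subsection{Definition}

A \emph{bimodule} over a Loday algebra $V$ is a finite-dimensional space $U$ with brackets $V\times U\to U$ and $U\times V\to U$, such that $V\oplus U$ is a Loday algebra for $\{U,U\}=0$. The Loday cohomology $HL(V,U)$, see \cite{LP}, is the cohomology of the complex of $p$-linear maps $A:V^{\times p}\to U$, $p\ge0$, with
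\begin{equation}\label{LodDiff}
\begin{aligned}
(\p A)(v_1,\ldots,v_{p+1})={}&\sum_{i=1}^p(-1)^{i+1}\{v_i,A(v_1,\ldots,\widehat{v_i},\ldots,v_{p+1})\}\\
&+(-1)^{p+1}\{A(v_1,\ldots,v_p),v_{p+1}\}\\
&+\sum_{i<j}(-1)^iA(v_1,\ldots,\widehat{v_i},\ldots,v_{j-1},\{v_i,v_j\},v_{j+1},\ldots,v_{p+1}).
\end{aligned}
\end{equation}
For $U=V$, this is the opposite of the stem differential of \cite{AP}.\medskip

Let $\cG$ be a path group with tangent algebra $V$, and let $\cM=C^1([0,1],U)=U\oplus P(U)$. For $x\in P(V)$ and $w\in\cM$, set
\[
(x\cdot w)(t)=\int_0^t\{x,dw\}-\{w,dx\}.
\]
This is a representation of the Lie algebra $P(V)$. Indeed, on $P(U)$ it is the bracket of the Lie algebra $P(V\oplus U)$. On a constant $u\in U$, it is $x\cdot u=-(\ad u)x$, and the representation identity holds because $\ad u$ is a derivation of $V\oplus U$, hence of $P(V\oplus U)$.

Since $\cG$ is simply connected, we obtain a smooth representation of $\cG$ on $\cM$. The identity $R_\varphi(x\cdot w)=R_\varphi x\cdot R_\varphi w$ passes to exponentials, which generate $\cG$. Hence $R_\varphi(g\cdot w)=R_\varphi g\cdot R_\varphi w$, for all $g\in\cG$. The coboundary operator of group cohomology therefore preserves the cochains of the next definition.

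\begin{defi}
The \emph{invariant cohomology} $H_{\mathrm{inv}}(\cG,U)$ is the cohomology of the complex of smooth group cochains $c:\cG^{\times p}\to\cM$ that satisfy
\[
c(g_1\circ\varphi,\ldots,g_p\circ\varphi)=c(g_1,\ldots,g_p)\circ\varphi,
\]
for all reparametrizations.
\end{defi}

\subsection{Link with the Loday complex}

\begin{prop}\label{PropCE}
The map $A\mapsto\widehat A$, extended in degree $0$ by the inclusion of constant paths, is an isomorphism from the Loday complex of $(V,U)$ onto the complex of invariant Chevalley-Eilenberg cochains of $P(V)$ with values in $\cM$.
\end{prop}

\begin{proof}
The choice $\varphi=0$ shows that invariant $0$-cochains are constant, and that invariant $p$-cochains, $p\ge1$, take their values in $P(U)$. The map is thus bijective, and the Chevalley-Eilenberg coboundary $d\widehat A$ equals $\widehat{A'}$ for a unique $A'$. We compute $A'$ by evaluating
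\[
\begin{aligned}
(d\widehat A)(x_1,\ldots,x_{p+1})={}&\sum_{i=1}^{p+1}(-1)^{i+1}x_i\cdot\widehat A(x_1,\ldots,\widehat{x_i},\ldots,x_{p+1})\\
&+\sum_{i<j}(-1)^i\widehat A(x_1,\ldots,\widehat{x_i},\ldots,x_{j-1},[x_i,x_j],x_{j+1},\ldots,x_{p+1})
\end{aligned}
\]
on $x_i=v_is_i$. Set $s_0=1$. For $u\in U$, we have $x_i\cdot(us_j)=\{v_i,u\}s_j$ if $i<j$, and $x_i\cdot(us_j)=-\{u,v_i\}s_i$ if $j<i$. Together with (\ref{Stair}) and (\ref{StairBrac}), this turns the right-hand side into (\ref{LodDiff}), multiplied by $s_{p+1}$. Hence $A'=\p A$.
\end{proof}

\begin{theo}\label{ThVE}
For any path group $\cG$ with tangent Loday algebra $V$, any bimodule $U$, and any $p\ge0$, there is a natural isomorphism
\[
H^p_{\mathrm{inv}}(\cG,U)\simeq HL^p(V,U).
\]
In particular, the Loday cohomology of the Lie algebra of a Lie group $G$ is the invariant cohomology of the group of based paths of $G$.
\end{theo}

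\begin{proof}
We use the double complex of van Est \cite{vE}, and check that it can be contracted invariantly. By Theorem \ref{ThLie}, we may assume that $\cG=P(V)$, with the product (\ref{Law}).

Let $\lambda_g$ be the left translation by $g$. Denote by $D^{p,q}$ the space of smooth families $c(g_0,\ldots,g_p)$, $g_i\in\cG$, of $\cM$-valued differential $q$-forms on $\cG$, such that, for all $g$ and $\varphi$,
\begin{align}
\lambda_g^*\,c(gg_0,\ldots,gg_p)&=g\cdot c(g_0,\ldots,g_p),\label{C1}\\
R_\varphi^*\,c(R_\varphi g_0,\ldots,R_\varphi g_p)&=R_\varphi\circ c(g_0,\ldots,g_p).\label{C2}
\end{align}
It is a double complex for the de Rham differential $d$ and for the operator $\delta c=\sum_i(-1)^ic(g_0,\ldots,\widehat{g_i},\ldots,g_{p+1})$.

Define an operator $k$ by its values at the points $h\in\cG$:
\[
(kc)(g_0,\ldots,g_{p-1})_h=c(h,g_0,\ldots,g_{p-1})_h .
\]
It preserves (\ref{C1}) and (\ref{C2}), and $k\delta+\delta k=\id$ for $p\ge1$. The kernel of $\delta$ on $D^{0,q}$ consists of the forms that do not depend on $g_0$. By (\ref{C1}), such a form is determined by its value at the unit, and $d$ becomes the Chevalley-Eilenberg operator. Since $R_\varphi$ is a homomorphism that is compatible with the representation, (\ref{C2}) holds if and only if this value is an invariant cochain. By Proposition \ref{PropCE}, the total complex thus has the cohomology $HL(V,U)$.

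The vector space structure of $P(V)$ provides a smooth contraction of $\cG$ onto $g_0$, namely
\[
\kappa_{g_0}(s,h)=g_0\cdot\big(s\,(g_0^{-1}\cdot h)\big),\qquad s\in[0,1].
\]
We have $\kappa_{gg_0}(s,gh)=g\cdot\kappa_{g_0}(s,h)$. As $R_\varphi$ is both linear and a homomorphism, we also have $\kappa_{R_\varphi g_0}(s,R_\varphi h)=R_\varphi\kappa_{g_0}(s,h)$. Moreover, $g$ and $R_\varphi$ act on $\cM$ by bounded linear operators. Hence the operator
\[
(Kc)(g_0,\ldots,g_p)=\int_0^1\iota_{\p_s}\,\kappa_{g_0}^*\,c(g_0,\ldots,g_p)\;ds
\]
preserves (\ref{C1}) and (\ref{C2}). It satisfies $Kd+dK=\id$ for $q\ge1$. The kernel of $d$ on $D^{p,0}$ consists of the families of constant functions, i.e. of the homogeneous group cochains that satisfy (\ref{C2}). The usual formula $c(1,g_1,g_1g_2,\ldots,g_1\cdots g_p)$ identifies them with the invariant inhomogeneous cochains. The total complex thus has the cohomology $H_{\mathrm{inv}}(\cG,U)$ as well.

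The isomorphism is induced by the inclusions of the two kernels into the total complex, which are natural.
\end{proof}

\end{document}
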